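\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{\C\PP}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Th}{\Theta}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\numberwithin{equation}{section}

\title[Self-averaging of critical points in high dimension]{Self-averaging and extreme values of the critical points of random holomorphic sections in high dimension}
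\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for fixed $N\ge3$ and $m\to\infty$, the number of critical points of a Gaussian random section of $\ocal(N)\to\CP^m$ is asymptotic to its expectation with probability tending to one. The same is true of the number of critical points at any level below the maximum and, when $N\ge4$, of the number of each Morse index. We also show that the largest critical values converge to a Poisson process. This determines the sup norm of the section, and hence the spectral norm of a random complex symmetric tensor, together with its limit law.
\end{abstract}

\maketitle

\section{Introduction}

Douglas, Shiffman and Zelditch \cite{DSZ1,DSZ2,DSZ3} estimate the number of vacua in a string landscape by averaging the number of critical points over an ensemble of holomorphic sections. Baugher \cite{Ba} proved that on $\CP^m$ this average grows exponentially with $m$, and Garcia \cite{Ga} computed growth rates for the individual Morse indices. These results concern means. A landscape is a single section, and an exponentially large mean can be carried by rare sections. Topology excludes this for the total number, up to a factor of order $m$. It does not tell us how the critical points of one section are divided among Morse indices or critical values. In this article we prove that the means describe a typical section, up to a factor $1+o(1)$.

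The closest earlier work concerns the real spherical $p$-spin glass. Auffinger, Ben Arous and \v Cern\'y \cite{ABC} computed the mean number of its critical points. Subag \cite{Su} proved concentration for $p\ge3$ at energies near the ground state, where the Hessian is typically definite. Subag and Zeitouni identified the extremal process \cite{SZ1}, and proved concentration at arbitrary energies for $p\ge32$ \cite{SZ2}. These theorems do not apply to holomorphic sections, whose covariance is not a function of the real inner product. We follow their second moment strategy, with a different decorrelation argument that works for nearly singular Hessians down to degree $3$.

\subsection{Background}

Throughout, $N\ge3$ is fixed, $n=N-1$, and $m\to\infty$. The constants $C,c>0$ are independent of $m$. We identify $s\in H^0(\CP^m,\ocal(N))$ with a homogeneous polynomial $f$ on $\C^{m+1}$, so that the Fubini--Study norm is $\|s([z])\|=|f(z)|$ for $|z|=1$. We scale the Hermitian Gaussian measure so that
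\[
\E\, f(z)\overline{f(z')}=\langle z,z'\rangle^N .
\]
Almost surely the zeros of $\nabla s$ are the critical points of $\log\|s\|^2$, and they are nondegenerate. Each has a Morse index $q\in[m,2m]$ and a \emph{value} $a=\|s\|^2$. Let $X$, $X_q$ and $X(I)$ count all critical points, those of index $q$, and those with value in $I$. Their expectations are $\ncal$, $\ncal_q$ and $\ncal(I)$. The signed count is the topological invariant
\[
\sum_q(-1)^{q-m}X_q=c_m:=\frac{n^{m+1}+(-1)^m}{N}.
\]

\begin{theo}[\cite{Ba}]\label{TB}
We have $\ncal_m>\ncal_{m+1}>\dots>\ncal_{2m}$ and
\[
\ncal_m=\frac{2(m+1)n^{m+1}}{(m+2)N-2}.
\]
\end{theo}

Fix a unit vector $z$ and a unitary frame of $z^\perp$, and write
\begin{equation}\label{jet}
f(z+\zeta)=x+\sqrt N\,g\cdot\zeta+\tfrac12\sqrt{Nn}\,\zeta^TH\zeta+O(|\zeta|^3),\qquad \zeta\in z^\perp .
\end{equation}
Then $x,g,H$ are independent, and $x$ and the entries of $g$ are standard complex Gaussians. The complex symmetric $m\times m$ matrix $H$ has density proportional to $e^{-\tr HH^*/2}$; we call such a matrix \emph{standard}. It can be written $H=U\operatorname{diag}(\sigma_j)U^T$, where $U$ is a Haar unitary independent of the singular values $\sigma_j$. The ordered eigenvalues $\sigma_j^2$ of $HH^*$ have density
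\begin{equation}\label{LOE}
Z_m^{-1}|\Delta(\la)|\,e^{-\sum\la_j/2},\qquad Z_{m+1}=2\,m!\,Z_m,
\end{equation}
where $\Delta$ is the Vandermonde determinant. This is also the law of the squared singular values of a real $m\times(m+1)$ standard Gaussian matrix.

The point $[z]$ is critical exactly when $g=0$. With $a=|x|^2$, we put
\[
t=\frac{Na}{n},\qquad D_t(H)=|\det(HH^*-t)|,\qquad q_t(H)=m+\#\{j:\sigma_j^2<t\}.
\]
The letters $a$ and $t$ are always related in this way. At a critical point the Morse index is $q_t(H)$, and the absolute Jacobian of $\nabla s/\sqrt N$ is $n^mD_t(H)$. For a Borel function $\psi\ge0$, let $X_\psi$ be the sum of $\psi(a,q)$ over the critical points.

\begin{theo}[\cite{DSZ2,Ga}]\label{TKR}
Let $\la_0<\dots<\la_m$ have the law \eqref{LOE} in size $m+1$, and let $\vartheta=(N-2)/(2N)$. Then
\begin{align*}
\E X_\psi&=\frac{n^m}{m!}\int_0^\infty\E\big[\psi(a,q_t(H))D_t(H)\big]e^{-a}\,da\\
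&=\frac{2n^{m+1}}N\sum_{k=0}^m\E\big[\psi(n\la_k/N,m+k)\,e^{-\vartheta\la_k}\big].
\end{align*}
\end{theo}

The first line is the Kac--Rice formula \cite{AW}, and it remains valid for weights that depend on the singular values of $H$. The second follows by absorbing $t$ into the Vandermonde determinant.

\subsection{Results}

Our first theorem says that the counts in Theorem \ref{TB} are self-averaging.

\begin{theo}\label{T1}
For every $N\ge3$ we have $\E|X/\ncal-1|\to0$ as $m\to\infty$. If $N\ge4$, then
\[
\max_{m\le q\le2m}\E\,\big|X_q/\ncal_q-1\big|\longrightarrow0 .
\]
If $N=3$, the same holds with the maximum taken over $m\le q\le m+k_m$, for any sequence $k_m=o(m^{3/4})$.
\end{theo}

For example, $X_m/c_m\to2$ in probability: a typical section has twice as many critical points of minimal index as the signed count detects. For $N=3$ we leave the remaining indices open.

To describe the critical values, let $\mu_{\rm MP}$ be the Marchenko--Pastur law on $[0,4]$ and set
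\[
\om(u)=1+\int\log|u-\la|\,d\mu_{\rm MP}(\la),\qquad \Th(\ell)=\log n-\ell+\om(N\ell/n).
\]
The function $\om$ is continuous on $\C$ and equals $u/2$ on $[0,4]$. For $u>4$ it equals $u/2-\frac12\int_4^u\sqrt{1-4/\la}\,d\la$. Hence $\Th$ is concave and strictly decreasing on $[0,\infty)$, and it has a unique zero $\ell_0$. Since $\log n>2(n-1)/(n+1)$, we have
\begin{equation}\label{levels}
\frac{4n}{N}<\ell_0<\ell_*:=\frac{2n\log n}{n-1}.
\end{equation}
As a function of $\sqrt\ell$, $\Th$ is twice the complexity function of \cite{ABC}.

\begin{theo}\label{T2}
Let $N\ge3$ and $0\le\ell<\ell_0$, and let $I$ be $[\ell m,\ell m+1]$ or $[\ell m,\infty)$. Then
\[
\ncal(I)=e^{m\Th(\ell)+O(\log m)}\qquad\text{and}\qquad \E\,\big|X(I)/\ncal(I)-1\big|\longrightarrow0 .
\]
\end{theo}

At the level $\ell_0$ concentration gives way to Poisson statistics.

\begin{theo}\label{T3}
Let $N\ge3$, $\beta=-\Th'(\ell_0)$ and $\alpha_m=\ell_0m-\frac1{2\beta}\log m$. There is $\kappa_0=\kappa_0(N)>0$ such that the point process of shifted critical values $a-\alpha_m$ converges in law to the Poisson process with intensity $\kappa_0e^{-\beta h}dh$. Moreover,
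\[
\PP\Big(\sup_{\CP^m}\|s\|^2\le\alpha_m+h\Big)\longrightarrow\exp\Big(-\frac{\kappa_0}{\beta}\,e^{-\beta h}\Big).
\]
\end{theo}

Let $d_m=\binom{m+N}N$. The squared Hilbert--Schmidt norm of $f$, viewed as a symmetric tensor, is $d_m(1+O_\PP(m^{-3/2}))$. So if $T$ is a uniformly random unit vector in $\operatorname{Sym}^N\C^{m+1}$ and $\|T\|_\sigma$ is its spectral norm, then $d_m\|T\|_\sigma^2-\alpha_m$ has the same Gumbel limit. This norm determines the geometric entanglement of a bosonic state \cite{FW}. Kac--Rice upper bounds for nonsymmetric complex tensors were obtained in \cite{DM}.

The main difficulty is to decouple the Jacobians at two nearly orthogonal critical points. The two Hessians are weakly correlated, except for one row, which for $N=3$ they essentially share. We remove the weak correlation by Nelson's hypercontractive inequality. We remove the shared row by a local limit estimate, which shows that one row carries almost no information about the singular values.

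In \S\ref{S2} we deduce Theorems \ref{T1} and \ref{T2} from a second moment estimate, which is proved in \S\ref{S3}. Theorem \ref{T3} is proved in \S\ref{S4}. We use Gaussian concentration, the Marchenko--Pastur theorem and the convergence $\|H\|/\sqrt m\to2$ without further comment; see \cite{AGZ}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S2}

We state two intermediate results and derive the theorems from them. Put
\[
P(t)=\det(t-HH^*),\quad \mcal(H)=\sup_{t\ge0}|P(t)|e^{-t/2},\quad \La(t)=m!\,e^{m\om(t/m)},
\]
and note that
\begin{equation}\label{env}
\frac{n^m}{m!}\La(t)e^{-a}=e^{m\Th(a/m)}.
\end{equation}

\begin{lem}\label{Ldet}
Let $H$ be standard.
\begin{enumerate}
\item[(a)] We have $|P(t)|\le\mcal(H)e^{m\om(t/m)}$ for all $t\in\C$, and $\|\mcal\|_{L^p}\le m^{C_p}m!$ for every integer $p\ge1$ and all $m\ge2$.
\item[(b)] There is a continuous $\kappa>0$ on $(4,\infty)$ such that
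\[
\E D_t=(\kappa(t/m)+o(1))\,m^{-1/2}\La(t),
\]
uniformly for $t/m$ in compact subsets of $(4,\infty)$.
\item[(c)] For each fixed $u\ge0$, $\int_{um}^{um+1}\E D_t\,dt\ge m^{-C}\La(um)$.
\end{enumerate}
\end{lem}

By (a) and Cauchy--Schwarz, for any event $\mathcal B$ depending on the singular values of $H$, the critical points with $H\in\mathcal B$ have intensity at most
\begin{equation}\label{first}
m^C\,\PP(\mathcal B)^{1/2}e^{m\Th(a/m)}\,da .
\end{equation}
We fix $\ell_1\in(\ell_0,\ell_*)$. By \eqref{first}, the expected number of critical values above $\ell_1m$ is exponentially small, so we may discard them.

The \emph{overlap} of two points of $\CP^m$ is $r=|\langle z_1,z_2\rangle|$, where $z_1,z_2$ are unit representatives.

\begin{prop}\label{P}
Let $\ecal=\ecal_m$ satisfy $\ecal/\log m\to\infty$. Assume that $\ecal=o(\sqrt m)$ if $N=3$, and that $\ecal=o(m)$ if $N\ge4$. Let $0\le a_-\le\ell_1m$, and let $0\le\psi\le1$ vanish unless $a_-\le a\le\ell_1m$. The following hold for large $m$, uniformly in $a_-$ and $\psi$.
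\begin{enumerate}
\item[(i)] For each $r_0>0$ there is $c>0$ such that the expected number of pairs of distinct critical points with values in $[a_-,\ell_1m]$ and overlap at least $r_0$ is at most $e^{-cm+2m\Th(a_-/m)}$.
\item[(ii)] Put $R=e^{-\ecal+m\Th(a_-/m)}$. There is a random variable $0\le X'\le X_\psi$ with
\[
\E(X_\psi-X')\le R,\qquad \Var X'\le\E X_{\psi^2}+o(1)(\E X_\psi)^2+R^2 .
\]
\end{enumerate}
\end{prop}

In particular,
\begin{equation}\label{L1}
\E|X_\psi-\E X_\psi|\le(\E X_{\psi^2})^{1/2}+o(1)\,\E X_\psi+3R .
\end{equation}
Thus $X_\psi/\E X_\psi\to1$ in $L^1$ whenever $\E X_\psi\to\infty$ and $R=o(\E X_\psi)$.

For the total number, take $a_-=0$ and $\ecal=\log^2m$. Then $R=e^{-\ecal}n^m$, while $\ncal\ge\ncal_m\ge n^m$ for large $m$. This proves the first assertion of Theorem \ref{T1}.

For Theorem \ref{T2}, the estimate of $\ncal(I)$ follows from \eqref{first} and Lemma \ref{Ldet}(c). We then apply \eqref{L1} with $a_-=\ell m$ and $\ecal=\log^2m$.

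Next let $N\ge4$ and $q=m+k$. By Theorem \ref{TKR},
\begin{equation}\label{Nq}
\ncal_q=\frac{2n^{m+1}}N\,\E\,e^{-\vartheta\la_k}.
\end{equation}
Let $u_k\in(0,4]$ be the quantile of $\mu_{\rm MP}$ at level $(k+1)/(m+1)$. For fixed $\ep>0$ and large $m$ we have, uniformly in $k$,
\[
\PP\big(\la_k\le(u_k+\ep)m\big)\ge\tfrac12,\qquad \PP\big(\la_k<(u_k-\ep)m\big)\le e^{-m^{3/2}}.
\]
For the second bound, note that the event forces a deviation of order $m$ in $\sum_j\phi(\sqrt{\la_j/m})$, for some $\phi$ with Lipschitz constant at most $C(\ep)$. This sum is a $C(\ep)$-Lipschitz function of the Gaussian matrix, so the probability is at most $e^{-c(\ep)m^2}$.

Both bounds therefore hold for some sequence $\ep=\ep_m\to0$. The first gives
\[
\ncal_q\ge\tfrac12\,n^me^{-\vartheta(u_k+\ep)m}.
\]
This tends to infinity uniformly in $k$, because $4\vartheta<\log n$. Let $a_-$ correspond to $t=\max(u_k-\ep,0)\,m$. By the second bound, values below $a_-$ contribute $o(\ncal_q)$. Moreover $e^{m\Th(a_-/m)}\le n^me^{-\vartheta(u_k-\ep)m}$. Since $2\vartheta<1$, we may apply \eqref{L1} with $\ecal=\ep_mm+\log^2m$.

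Finally let $N=3$ and $k\le k_m$. Szarek \cite[Theorem 1.2]{Sk} showed that for $j\le m/2$, the $j$th smallest singular value of a real $m\times m$ standard Gaussian matrix is at most $Cj/\sqrt m$, outside an event of probability $Ce^{-cj^2}$. By interlacing, $\la_k\le C(1+k_m^2/m)$ with probability at least $\frac12$. So \eqref{Nq} gives $\ncal_q\ge n^me^{-C(1+k_m^2/m)}$. We apply \eqref{L1} with $a_-=0$ and $\ecal=C(1+k_m^2/m)+\log^2m$, which is $o(\sqrt m)$. This completes the proof of Theorem \ref{T1}.

\subsection{Proof of Lemma \ref{Ldet}}

The function $\log|P(t)|-m\om(t/m)$ is subharmonic off $[0,4m]$ and bounded at infinity. On $[0,4m]$ it is at most $\log\mcal$. The maximum principle gives the first claim of (a).

The Laguerre polynomials $L_j$ are orthonormal for $e^{-t}dt$, and $|L_j(t)|\le e^{t/2}$ for $t\ge0$. Put $J=\int_0^\infty|P|e^{-t/2}dt$. Expanding $P$ in the $L_j$ gives
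\[
\mcal^2\le(m+1)\int_0^\infty P^2e^{-t}dt\le(m+1)\mcal J .
\]
So $\mcal\le(m+1)J$, and the probability density $|P|e^{-t/2}/J$ is bounded by $m+1$. With probability at least $\frac12$, $p$ independent samples from this density are separated by $1/(2p^2(m+1))$. Hence
\[
\mcal^p\le m^{C_p}\int_{\R_+^p}|\Delta(t_1,\dots,t_p)|\prod_{i=1}^p|P(t_i)|e^{-t_i/2}\,dt .
\]
By \eqref{LOE}, the expectation of this integral is
\[
\frac{(m+p)!}{m!}\,\frac{Z_{m+p}}{Z_m}\le m^{C_p}(m!)^p .
\]
This proves (a).

The real matrix model and the Cauchy--Binet formula give $\E P(t)=(-1)^mm!\,L_m^{(1)}(t)$. For $t\ge(4+\ep)m$, part (a) shows that
\[
0\le\E D_t-\E P(t)\le2\,\E\big[D_t;\|H\|^2>t\big]\le e^{-cm}\La(t).
\]
So (b) is the Plancherel--Rotach formula for $L_m^{(1)}$ beyond its largest zero \cite[Theorem 8.22.8]{Sg}. It implies (c) for $u>4$.

For $u\le4$ we use $\E D_t\ge m!\,|L_m^{(1)}(t)|$. The function $w=te^{-t/2}L_m^{(1)}(t)$ solves $w''+Qw=0$, where $Q=(m+1)/t-1/4$. On $(0,4m+1]$, $Q$ is decreasing and at least $1/(8m)$. Thus $w^2+w'^2/Q$ is increasing there. Since $w(m^{-2})\sim1/m$, we obtain
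\[
|w|+|w'|\ge m^{-C}\quad\text{on }[m^{-2},4m+1].
\]
On an interval of length $1/m$ in $[um+\frac12,um+1]$ we have $|Q|\le2m+2$, so $w$ differs from its tangent line by $O(1/m)\sup|w|$. The integral of $|w|$ over this interval is therefore at least $m^{-C}$. As $\La(um)=m!\,e^{um/2}$, this proves (c).

\section{Proof of Proposition \ref{P}}\label{S3}

We first write down the two-point Kac--Rice formula. By unitary invariance we may take $z_1=\mathbf e_0$ and $z_2=r\mathbf e_0+\sqrt{1-r^2}\,\mathbf e_1$. At each point we use the frame consisting of the unit tangent to the great circle towards the other point, followed by $\mathbf e_2,\dots,\mathbf e_m$. Denote the jets \eqref{jet} by $(x_i,g_i,H_i)$, and write
\[
H_i=\begin{pmatrix}d_i&b_i^T\\ b_i&G_i\end{pmatrix},\qquad d_i\in\C,\quad b_i\in\C^{m-1}.
\]
Expand $f$ in the last $m-1$ coordinates. The coefficients are independent Gaussian binary forms of degrees $N,N-1,N-2,\dots$. Consequently the following groups of variables are independent.
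\begin{itemize}
\item The variables $(x_i,g_{i1},d_i)_{i=1,2}$. The covariance of $x_1$ and $x_2$ is $r^N$. That of $g_{11}$ and $g_{21}$ is $\tau=nr^{n-1}-Nr^N$. That of $x_1$ and $g_{21}$, or of $x_2$ and $g_{11}$, is $\sqrt N\,r^n\sqrt{1-r^2}$.
\item For each $j\ge2$, the variables $(g_{ij},b_{ij})_{i=1,2}$. The covariance of $g_{1j}$ and $g_{2j}$ is $r^n$. That of $b_{1j}$ and $g_{2j}$, or of $b_{2j}$ and $g_{1j}$, is $\sqrt n\,r^{n-1}\sqrt{1-r^2}$.
\item The matrices $G_1,G_2$. They are standard of size $m-1$, with entrywise correlation $\rho=r^{N-2}$.
\end{itemize}
Since $N\ge3$, Hermite interpolation shows that $(x_i,g_{i1})_{i=1,2}$ is nondegenerate for $r<1$. So $|\tau|<1$ there. As $\tau(1)=-1$ and $\tau'(1)\ne0$, we get $1-\tau^2\ge c(1-r^2)$.

Let $\E_r$ denote expectation conditioned on $g_1=g_2=0$, and put
\[
S=\frac{1-r^{2n}}{1-r^2}=1+r^2+\dots+r^{2n-2}.
\]
For independent uniform points of $\CP^m$, $r^2$ has density $m(1-r^2)^{m-1}$. Suppose critical points carry a weight $\psi'(a,H)$, and let $F_a(H)=\psi'(a,H)D_t(H)$. The expected weighted number of ordered pairs of distinct critical points is then
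\begin{equation}\label{KR2}
\Big(\frac{n^m}{m!}\Big)^2\int_0^1\frac{m\,S^{1-m}}{1-\tau^2}\;\E_r\big[F_{a_1}(H_1)F_{a_2}(H_2)\big]\,d(r^2).
\end{equation}
Under $\E_r$, the variables $(x_1\pm x_2)/\sqrt2$ are independent centered Gaussians with variances
\begin{equation}\label{Vpm}
V_\pm=1\pm r^N-\frac{Nr^{2n}(1-r^2)}{1\pm\tau}.
\end{equation}

We need three lemmas, which are proved in \S\ref{SS1} and \S\ref{SS2}. The first is a form of an inequality of Subag \cite{Su}, for which Belius and Schmidt \cite{BS} gave an analytic proof. We include a short direct one.

\begin{lem}\label{Lover}
We have $V_-\le1\le V_+$, and $A:=1-1/V_+$ satisfies
\[
A\le r^N\qquad\text{and}\qquad 2\ell_*A\le\log S .
\]
\end{lem}

In the next two lemmas a single matrix $H$ is split into $(d,b,G)$ as above.

\begin{lem}\label{Lcrude}
Uniformly in $H$, in $0\le t\le Cm$ and in $\chi\in\C$ with $|\chi|^2=t$,
\[
D_t(H)\le e^{o(m)}\,\big(|d-\chi|+|b|\big)\big(1+|d|+|b|\big)^4\,\frac{\mcal(G)}{m!}\,\La(t).
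\]
\end{lem}

Given a sequence $\ep_m\to0$, let $\acal$ be the open set of matrices with
\[
\|H\|<3\sqrt m,\quad |\tr HH^*-m^2|<\ep_mm^{3/2},\quad |\tr(HH^*)^2-2m^3|<\ep_mm^3 .
\]
We also write $\eta=(|b|^2-m)/\sqrt m$.

\begin{lem}\label{Lrow}
There is an absolute constant $C$ such that the following holds for each small $\de>0$ and all large $m$. Let $W\ge0$ be a lower semicontinuous function of the singular values of $H$ that vanishes off $\acal$. Then, whenever $|d|,|\eta|<\de\sqrt m$,
\[
\E_G\,W(d,b,G)\le(1+C\de)\,e^{C\de(|d|^2+\eta^2)}\;\E\, W(H).
\]
Here $G$ and $H$ are standard.
\end{lem}

\subsection{Pairs with large overlap}

We prove (i). Let $\chi_i=\sqrt{N/n}\,x_i$. Along the great circle from $z_1$ to $z_2$, the components of $g$ are trigonometric polynomials of degree at most $N$. Under $\E_r$ their coefficients are centered Gaussians of bounded variance, and they vanish at both points. Their derivatives at $z_i$ are, up to sign, the components of $\sqrt n\,(d_i-\chi_i,b_i)$. By Taylor's formula, the variable
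\[
\Pi=\prod_{i=1}^2\big(|d_i-\chi_i|+|b_i|\big)\big(1+|d_i|+|b_i|\big)^4
\]
has $L^p$ norm at most $C_pm^C(1-r^2)$ under $\E_r$, for every $p$.

We apply Lemma \ref{Lcrude} to both determinants in \eqref{KR2}. The factor $\mcal(G_1)\mcal(G_2)$ is independent of the others, and its mean is at most $m^C(m!)^2$. For $a_-\le a_i\le\ell_1m$ and any $\ep\in(0,1)$, \eqref{env} gives
\[
\Big(\frac{n^m}{m!}\Big)^2\La(t_1)\La(t_2)\le e^{2m\Th(a_-/m)+2\ell_1m(A+\ep)}\;e^{(1-\ep)(a_1+a_2)/V_+}.
\]
The last factor is bounded in $L^p$ for $p=1/(1-\ep/2)$, uniformly in $r$, because $V_-\le V_+$. We use H\"older's inequality against $\Pi$, whose factor $1-r^2$ cancels the singularity of $1/(1-\tau^2)$. Since $\ep$ is arbitrary, Lemma \ref{Lover} bounds the part $r\ge r_0$ of \eqref{KR2} by
\[
\exp\Big(2m\Th(a_-/m)-m\big(1-\ell_1/\ell_*\big)\log S(r_0)+o(m)\Big).
\]
This proves (i).

\subsection{Pairs with small overlap}

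We prove (ii). The operator norm, the Hilbert--Schmidt norm and the Schatten $4$-norm of $H$ are Lipschitz. So for fixed $\ep_m=\ep$ we have $\PP(H\notin\acal)\le e^{-c(\ep)m}$. Since $\ecal=o(m)$, we can choose $\ep_m\to0$ with $\PP(H\notin\acal)\le e^{-4\ecal}$.

Define $\psi'(a,H)=\psi(a,q_t(H))\,1_\acal(H)$ for those $a$ for which this makes
\begin{equation}\label{big}
\E F_a\ge e^{-2\ecal}\La(t),
\end{equation}
and put $\psi'=0$ for all other $a$. Let $X'$ be the sum of $\psi'$ over the critical points. By \eqref{env} and \eqref{first},
\[
\E(X_\psi-X')\le m^Ce^{-2\ecal+m\Th(a_-/m)}\le R .
\]
The function $F_a$ is lower semicontinuous in $H$, because $D_t$ vanishes wherever $q_t$ jumps. Lemma \ref{Ldet}(a) and \eqref{big} give $\|F_a\|_2\le e^{3\ecal}\|F_a\|_1$. By interpolation,
\begin{equation}\label{interp}
\|F_a\|_{1+\rho}\le e^{6\rho\ecal}\,\E F_a\qquad(0\le\rho\le1).
\end{equation}

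Fix a small $\de>0$ and put $r_0=\de^2$. Below, $C$ does not depend on $\de$. Let $r\le r_0$ and $y=mr^2$, and condition on $x_1,x_2$ with $a_1,a_2\le\ell_1m$.

The vector $b_i$ is then a centered Gaussian with covariance $vI$, where $1-Cr^2\le v\le1$. The variable $d_i$ is Gaussian with variance at most $2$. Its mean is a linear function of $(x_1,x_2)$ whose coefficients are smooth in $r$. These coefficients vanish at $r=0$, where $d_i$ is independent of $x_1,x_2$ and is either independent of the gradients or, for $N=3$, a multiple of one of their components. So the mean of $d_i$ is $O(\sqrt y)$.

Let $\Omega$ be the event that $|d_i|,|\eta_i|<\de\sqrt m$ for $i=1,2$. Its complement has conditional probability at most $e^{-c\de^2m}$. By Lemma \ref{Lcrude}, Cauchy--Schwarz and \eqref{big},
\begin{equation}\label{off}
\E_r\big[F_{a_1}(H_1)F_{a_2}(H_2);\Omega^c\mid x_1,x_2\big]=o(1)\,\E F_{a_1}\,\E F_{a_2}.
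\end{equation}

On $\Omega$ we condition further on both rows $(d_i,b_i)$. Nelson's inequality \cite{Ne} states that
\[
\E\,\phi_1(G_1)\phi_2(G_2)\le\|\phi_1\|_{1+\rho}\|\phi_2\|_{1+\rho}
\]
for Gaussian vectors with correlation $\rho$. We apply it to $\phi_i=F_{a_i}(d_i,b_i,\cdot)$, and estimate each norm by Lemma \ref{Lrow} with $W=F_{a_i}^{1+\rho}$. By \eqref{interp}, the conditional expectation of $F_{a_1}(H_1)F_{a_2}(H_2)$ is at most
\[
(1+C\de)\,e^{12\rho\ecal}\prod_{i=1}^2e^{C\de(|d_i|^2+\eta_i^2)}\,\E F_{a_i}.
\]

We now average over the rows. Cauchy--Schwarz separates them, so their joint law does not matter. The description of $d_i$ gives $\E\,e^{C\de|d_i|^2}\le(1+C'\de)e^{C'\de y}$. Also $\eta_i=v\eta^0+O(\sqrt y)$, where $\eta^0=(\Gamma-m)/\sqrt m$ and $\Gamma$ has the Gamma law with parameter $m-1$. On the relevant range $|\eta^0|\le3\de\sqrt m$, the density of $\eta^0$ is at most $Ce^{-(\eta^0)^2/4}$. So $\eta_i$ obeys the same bound on $\Omega$.

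The assumption on $\ecal$ gives $\rho\ecal=r^{N-2}\ecal\le o(1)(1+y)$. Together with \eqref{off}, we obtain for large $m$
\[
\E_r\big[F_{a_1}(H_1)F_{a_2}(H_2)\mid x_1,x_2\big]\le(1+C\de)\,e^{C\de y}\,\E F_{a_1}\,\E F_{a_2}.
\]
By \eqref{Vpm} and Lemma \ref{Lover}, the density of $(x_1,x_2)$ relative to two independent standard Gaussians is at most
\[
(V_+V_-)^{-1}e^{A(a_1+a_2)}\le(1+C\de)e^{C\de y}.
\]
Finally, $(1-\tau^2)^{-1}\le1+C\de$ and $S^{1-m}\le e^{-(1-C\de)y}$. Hence the part $r\le r_0$ of \eqref{KR2} is at most
\[
(1+C\de)(\E X')^2\int_0^\infty e^{-(1-C\de)y}dy\le(1+C'\de)(\E X')^2 .
\]
By (i), the part $r\ge r_0$ is at most $R^2$ for large $m$. The diagonal contributes at most $\E X_{\psi^2}$ to $\E X'^2$. Since $\de$ is arbitrary, (ii) follows.

\subsection{Proof of Lemmas \ref{Lover} and \ref{Lcrude}}\label{SS1}

Formula \eqref{Vpm} shows that $V_-\le1$ and $V_+\le1+r^N$. It also simplifies to
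\[
V_+-1=\frac{r^{n+1}-r^{2n}}{1+\tau}\ge0 .
\]
Thus $A\le r^N$. Put $\varsigma=r^{n-1}$. Using $S-1=r^2(1-\varsigma^2)/(1-r^2)$ and the inequality of arithmetic and geometric means, we find
\[
A=\frac{r^2\varsigma(1-\varsigma)}{(1-r^2)(S+n\varsigma)}=\frac{\varsigma\,(S-1)}{(1+\varsigma)(S+n\varsigma)}\le\frac{S-1}{4\sqrt{nS}} .
\]
The function $(S-1)/(\sqrt S\log S)$ is increasing for $S>1$, and $S\le n$. Hence $A\le(n-1)\log S/(4n\log n)$. This proves Lemma \ref{Lover}.

The real-linear map $\zeta\mapsto H\zeta-\chi\bar\zeta$ has singular values $|\sigma_j\pm\sqrt t|$, whose product is $D_t(H)$. The smallest is at most $|d-\chi|+|b|$, as one sees by applying the map to the first basis vector. Therefore
\[
D_t(H)\le\big(|d-\chi|+|b|\big)\,\big|\det(\widehat H-\sqrt t-i)\big|,\qquad \widehat H=\begin{pmatrix}0&H\\H^*&0\end{pmatrix}.
\]
The corresponding matrix $\widehat G$ is a Hermitian principal submatrix of $\widehat H$, and $\|(\widehat G-\sqrt t-i)^{-1}\|\le1$. Taking the $2\times2$ Schur complement, we get
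\[
\big|\det(\widehat H-\sqrt t-i)\big|\le\big(1+\sqrt t+|d|+|b|^2\big)^2\,\big|\det\big((\sqrt t+i)^2-GG^*\big)\big| .
\]
By Lemma \ref{Ldet}(a) and the continuity of $\om$, the last determinant is at most $\mcal(G)e^{m\om(t/m)+o(m)}$. This proves Lemma \ref{Lcrude}.

\subsection{Proof of Lemma \ref{Lrow}}\label{SS2}

By unitary invariance, $\E_GW$ depends only on $(d,\eta)$. By Bayes' formula it equals $\E[W\,p_\sigma(d,\eta)]/p(d,\eta)$ almost everywhere. Here $p$ is the density of $(d,\eta)$, and $p_\sigma$ is its conditional density given the singular values. Since $\E_GW$ is lower semicontinuous, an almost everywhere upper bound by a continuous function holds everywhere. It thus suffices to bound $p_\sigma/p$ for singular values in $\acal$.

For $|d|,|\eta|<\de\sqrt m$, Stirling's formula gives
\begin{equation}\label{plow}
p(d,\eta)\ge(1-C\de)(2\pi)^{-3/2}e^{-(1+C\de)(|d|^2+\eta^2)/2}.
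\end{equation}

Let $\nu_j=\sigma_j/\sqrt m$ and $\bar\nu=\frac1m\sum\nu_j^2$. On $\acal$ we have
\[
\nu_j<3,\qquad \bar\nu=1+o(m^{-1/2}),\qquad \tfrac1m\textstyle\sum\nu_j^4=2+o(1).
\]
For a standard Gaussian $\xi\in\C^m$, set
\[
Y=\frac1{\sqrt m}\sum_j\Big(\nu_j\xi_j^2,\ (\nu_j^2-\bar\nu)|\xi_j|^2,\ |\xi_j|^2-1\Big)\in\C\times\R^2=\R^4 .
\]
This vector is centered, with covariance $I+o(1)$. Given $Y_4=0$, the vector $\xi/\sqrt m$ is uniform on the sphere, as is the first row of $U$. Since $|d|^2+|b|^2=(HH^*)_{11}$, the conditional law of $(d,\eta)$ given $\sigma$ is obtained by conditioning on $Y_4=0$ and setting
\begin{equation}\label{Yd}
d=Y_1+iY_2,\qquad \eta=Y_3-|d|^2/\sqrt m+\sqrt m\,(\bar\nu-1).
\end{equation}

We claim that for $|\theta|\le3\de\sqrt m$ the density of $Y$ satisfies
\begin{equation}\label{pY}
p_Y(\theta)\le(1+C\de)(2\pi)^{-2}e^{-(1-C\de)|\theta|^2/2}.
\end{equation}
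Write $\theta\cdot Y=\frac12(\gamma^TK_\theta\gamma-\tr K_\theta)$, where $\gamma$ is a standard Gaussian in $\R^{2m}$ and $K_\theta$ is symmetric and linear in $\theta$. Then
\[
\|K_\theta\|\le C|\theta|/\sqrt m,\qquad \tr K_\theta^2=(2+o(1))|\theta|^2 .
\]
It follows that $\E e^{\theta\cdot Y}\le e^{(1+C\de)|\theta|^2/2}$.

Under the probability measure tilted by $e^{\theta\cdot Y}$, the characteristic function of $Y$ at $\zeta\in\R^4$ has modulus $\det(1+B_\zeta^2)^{-1/4}$, where
\[
B_\zeta=(1-K_\theta)^{-1/2}K_\zeta(1-K_\theta)^{-1/2}.
\]
We have $\tr B_\zeta^2\ge(2-C\de)|\zeta|^2$ and $\|B_\zeta\|^2\le C_0|\zeta|^2/m$. By concavity of the logarithm,
\[
\det(1+B_\zeta^2)^{-1/4}\le\big(1+C_0|\zeta|^2/m\big)^{-(2-C\de)m/(4C_0)}.
\]
For large $m$, the integral of the right side over $\R^4$ is at most $(1+C'\de)(2\pi)^2$. By Fourier inversion, the tilted density is continuous and at most $(1+C'\de)(2\pi)^{-2}$. Its value at $\theta$, multiplied by $e^{-|\theta|^2}\E e^{\theta\cdot Y}$, is $p_Y(\theta)$. This proves \eqref{pY}.

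The density of $Y_4$ at $0$ tends to $(2\pi)^{-1/2}$. The change of variables \eqref{Yd} has Jacobian one, and $|Y_3-\eta|\le\de|d|+o(1)$ in our range. So \eqref{pY} gives
\[
p_\sigma(d,\eta)\le(1+C\de)(2\pi)^{-3/2}e^{-(1-C\de)(|d|^2+\eta^2)/2}.
\]
Dividing by \eqref{plow} completes the proof.

\section{Proof of Theorem \ref{T3}}\label{S4}

We adapt the perturbation argument of \cite{SZ1}. Adding a small independent section moves the top critical values by independent Gaussian amounts, and Proposition \ref{P} then forces the limit to be Poisson.

Let $\Xi_m$ be the point process of the heights $h=a-\alpha_m$. Put $u_0=N\ell_0/n$, which exceeds $4$ by \eqref{levels}. By Theorem \ref{TKR} and Lemma \ref{Ldet}(b), the intensity of $\Xi_m$ converges locally uniformly to that of
\[
d\mu=\kappa_0e^{-\beta h}dh,\qquad \kappa_0=\kappa(u_0).
\]
By concavity of $\Th$, the convergence also holds in total variation on every half-line $[-K,\infty)$. The supremum of $\|s\|^2$ is the largest critical value, so the second assertion of the theorem follows from the first.

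Fix $K$. Let $z_1,\dots,z_J$ be the critical points with heights $h_i\ge-K$. We apply Proposition \ref{P} with $a_-=\alpha_m-K$ and $\ecal=\log^2m$, so that $R\to0$. By (ii), $J$ is uniformly integrable. By (i), the overlaps between the $z_i$ tend to zero in probability. By \eqref{first}, simultaneously for all $i$, $\|H_i\|^2/m\le4+o_\PP(1)$ and the empirical spectral distribution of $H_iH_i^*/m$ tends to $\mu_{\rm MP}$.

Let $\tilde f$ be an independent copy of $f$. Fix $T>0$, and put
\[
\ep=T/m,\qquad f_T=\sqrt{1-\ep}\,f+\sqrt\ep\,\tilde f .
\]
The process $\Xi_m^T$ associated with $f_T$ has the same law as $\Xi_m$.

\begin{lem}\label{Lmove}
With probability tending to one, $f_T$ has distinct local maxima of its norm with heights $h_i+\xi_i+o_\PP(1)$, $1\le i\le J$. Here the $\xi_i$ are Gaussian with mean $-\beta\ell_0T$ and variance $2\ell_0T$, and they are independent of each other and of $f$.
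\end{lem}

For such a Gaussian $\xi$ we have $\E e^{\beta\xi}=1$. Hence $\mu$ is invariant under convolution with the law of $\xi$.

Let $\phi\ge0$ be continuous with compact support, and put $\Phi=\sum_{i\le J}\phi(h_i+\xi_i)$. By Lemma \ref{Lmove} and uniform integrability, $\E(\Phi-\Xi_m^T(\phi))_+\to0$. On the other hand,
\[
\E\,\Xi_m^T(\phi)\to\mu(\phi),\qquad \E\Phi\to\int_{-K}^\infty\E\phi(h+\xi)\,d\mu(h),
\]
and the last integral tends to $\mu(\phi)$ as $K\to\infty$. Therefore
\begin{equation}\label{same}
\lim_{K\to\infty}\limsup_{m\to\infty}\E\,|\Xi_m^T(\phi)-\Phi|=0 .
\end{equation}

Now put $\psi_T(h)=1-\E e^{-\phi(h+\xi)}$, so that $\E e^{-\Phi}=\E\prod_{i\le J}(1-\psi_T(h_i))$. We have
\[
\sup\psi_T=O(T^{-1/2}),\qquad \mu(\psi_T)=\mu(1-e^{-\phi}),
\]
and hence $\mu(\psi_T^2)=O(T^{-1/2})$. The product differs from $\exp(-\sum\psi_T(h_i))$ by at most $\sum\psi_T(h_i)^2$. By \eqref{L1},
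\[
\limsup_{m\to\infty}\E\,\Big|\sum_{i\le J}\psi_T(h_i)-\int_{-K}^\infty\psi_T\,d\mu\Big|\le\mu(\psi_T^2)^{1/2}.
\]
We let $m\to\infty$, then $K\to\infty$, then $T\to\infty$. Using \eqref{same}, we conclude that
\[
\E\,e^{-\Xi_m(\phi)}\longrightarrow\exp\big(-\mu(1-e^{-\phi})\big).
\]
The right side is the Laplace functional of the Poisson process with intensity $\mu$. This proves Theorem \ref{T3}.

\subsection{Proof of Lemma \ref{Lmove}}

With probability tending to one, $|f|^2$ and $|\tilde f|^2$ are at most $\ell_1m$ on the unit sphere. By Cauchy's estimates and polarization, their derivatives of order at most three then have operator norm $O(\sqrt m)$ on the ball of radius $2$.

Fix one of the points $z_i$, and drop the index. Let $(x,0,H)$ and $(\tilde x,\tilde g,\tilde H)$ be the jets \eqref{jet} of $f$ and $\tilde f$ at $z$. We have $|x|^2=a\sim\ell_0m$ and $\tilde x=O_\PP(1)$. Put $\chi=\sqrt{N/n}\,x$. For $|\zeta|=O(m^{-1/2})$, Taylor's formula gives
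\begin{multline*}
\log\frac{|f_T(z+\zeta)|^2}{(1+|\zeta|^2)^N}=\log a-\ep+2\sqrt\ep\,\re\frac{\tilde x}{x}+2\sqrt{\ep N}\,\re\frac{\tilde g\cdot\zeta}{x}\\
-N\Big(|\zeta|^2-\re\frac{\zeta^TH\zeta}{\chi}\Big)+O_\PP(m^{-3/2}).
\end{multline*}
The quadratic form in parentheses has eigenvalues $1\pm\sigma_j/\sqrt t$. These are bounded away from zero, because $t/m\to u_0>4$. The linear term has norm $O(m^{-1/2})$. So there is a local maximum with $|\zeta|=O(m^{-1/2})$.

We complete the square and apply the law of large numbers to $\tilde g$. The linear and quadratic terms contribute
\[
(1+o_\PP(1))\,\frac{\ep}{a}\sum_j\frac{t}{t-\sigma_j^2}=(1+o_\PP(1))\,\frac Ta\,u_0\,\om'(u_0)
\]
to the maximum. The new critical value is therefore
\[
a+T\big(u_0\om'(u_0)-\ell_0\big)+2\sqrt{T\ell_0}\,\re\big(\tilde x\,|x|/x\big)+o_\PP(1).
\]
By the definition of $\Th$, $u_0\om'(u_0)-\ell_0=-\beta\ell_0$. Given $f$, the variables $\tilde f(z_i)$ are standard complex Gaussians. Their correlations tend to zero with the overlaps, so they can be coupled with independent ones up to $o_\PP(1)$. The new maxima are distinct, since the $z_i$ are nearly orthogonal. This proves the lemma.

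\end{document}
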